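\documentclass[12pt]{article}
\usepackage{amsmath, amssymb, amsthm}
\usepackage{fullpage}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}

\newcommand{\PP}{\vec{P}_4}
\newcommand{\CC}{\vec{C}_5}
\newcommand{\TT}{\vec{T}_3}

\begin{document}

\title{Inducibility of the directed path on four vertices:\\ an elementary proof}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Choi, Lidick\'y, and Pfender showed that, among large oriented graphs with no
transitive triangle, balanced blow-ups of the directed $5$-cycle contain the most
induced directed paths on four vertices. Their proof is computer-assisted.
We give a short proof by hand of the full result, including the description of
the extremal graphs.
\end{abstract}

All graphs in this paper are oriented, that is, they are obtained by directing
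the edges of a simple graph. We write $uv$ for an edge from $u$ to $v$, and
$N^+(v)$ and $N^-(v)$ for the out- and in-neighborhood of $v$, with sizes
$d^+(v)$ and $d^-(v)$. The directed path and the directed cycle on $k$ vertices
are $\vec P_k$ and $\vec C_k$, and $\TT$ is the transitive triangle.
Let $\PP(G)$ be the number of induced copies of $\PP$ in $G$. The
\emph{inducibility} of $\PP$ in the family $\vec{\mathcal T}$ of $\TT$-free
graphs is
\[
I(\PP,\vec{\mathcal T})=\lim_{n\to\infty}\;
\max_{G\in\vec{\mathcal T},\,|V(G)|=n}\ \PP(G)\Big/\binom n4 .
\]

The study of inducibility goes back to Pippenger and Golumbic~\cite{PG}.
Many of the exact values known for small graphs come from Razborov's flag
algebras~\cite{Raz}. Examples are the maximum density of pentagons in undirected
triangle-free graphs, found by Grzesik~\cite{Grz} and by Hatami et
al.~\cite{HHKNR}, and the inducibility of the undirected $5$-cycle, found by
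Balogh et al.~\cite{BHLP}. Bo\.zyk, Grzesik, and Kielak~\cite{BGK} applied the
method to oriented graphs on four vertices.

A \emph{blow-up} of $\CC$ has its vertices split into parts $X_1,\dots,X_5$, and
its edges are all pairs $xy$ with $x\in X_i$ and $y\in X_{i+1}$. Indices are taken
modulo $5$. It is \emph{balanced} if the part sizes differ by at most one.
Choi, Lidick\'y, and Pfender~\cite{CLP} proved the following.

\begin{theorem}\label{thm:main}
We have $I(\PP,\vec{\mathcal T})=\frac{24}{125}$. If $n$ is divisible by $5$ or
sufficiently large, then the $\TT$-free graphs on $n$ vertices with the most
induced copies of $\PP$ are exactly the balanced blow-ups of $\CC$.
\end{theorem}

For $n\equiv 2,3\pmod 5$ the larger parts can be placed around the cycle in two
ways, which give the same number of paths. Uniqueness, here as in~\cite{CLP},
does not distinguish between them.

The proof in~\cite{CLP} combines a flag algebra computation, an induced removal
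lemma, and a second computation, a grid search that rules out exceptional
vertices. We know of no other proof. The one given here needs none of these
tools and relies on no outside result. In Section~\ref{sec:upper}, we count paths
through each edge and obtain $\PP(G)\le n^4/125$ with an explicit error term.
In Section~\ref{sec:stab}, the error term yields a partition of \emph{all}
vertices of an extremal graph in which only $O(\sqrt n)$ pairs are wrong.
In Section~\ref{sec:exact}, we show that there are no wrong pairs at all.

Several ingredients are borrowed. Summing over edges an inequality on the
neighborhoods of their ends is the classical proof of Mantel's theorem, and
weighting by the reciprocal of a number of choices was used for inducibility by
Kr\'al', Norin, and Volec~\cite{KNV}. Reading a partition off a well-chosen
pentagon is an idea from~\cite{BHLP} and from Lidick\'y and Pfender~\cite{LP}.
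The final comparison with a blow-up and the balancing of the parts follow the
corresponding steps of~\cite{CLP}. Our main contribution is the inequality in
Lemma~\ref{lem:upper}.

Throughout, $G$ is a $\TT$-free graph with $n$ vertices and edge set $E$, and
$q=n/5$.

\section{Upper Bound}\label{sec:upper}

For an edge $e=uv$, let $Z_e$ be the set of vertices adjacent to neither $u$ nor
$v$, and let
\begin{gather*}
U_e=N^-(v),\qquad V_e=N^+(u),\qquad T_e=N^-(u)\cap N^+(v),\\
A_e=N^-(u)\setminus T_e,\qquad B_e=N^+(v)\setminus T_e .
\end{gather*}
Since $G$ is $\TT$-free, every vertex adjacent to both $u$ and $v$ lies in $T_e$.
Hence these six sets partition $V(G)$, with $u\in U_e$ and $v\in V_e$.
In a blow-up of $\CC$, the set $T_e$ is empty and $U_e,V_e,B_e,Z_e,A_e$ are the
five parts in cyclic order. Accordingly, we call a pair $\{x,y\}$ a
\emph{defect} of $e$ if
\begin{itemize}
\item $x\in B_e$, $y\in Z_e$, and $xy\notin E$, or
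\item $x\in Z_e$, $y\in A_e$, and $xy\notin E$, or
\item $x\in A_e$, $y\in B_e$, and $x$ and $y$ are adjacent.
\end{itemize}
Let $\beta(e)$ be the number of defects of $e$. Suppressing the dependence on
$e$, we write $a,b,z,t$ for the sizes of $A_e,B_e,Z_e,T_e$, and we set
\[
s=a+b,\qquad w=|U_e|+|V_e|=d^+(u)+d^-(v).
\]
Thus $s+w+z+t=n$ and $0<w\le n$. Define
\[
\Delta(e)=3\beta(e)+3st+(a-b)^2+\frac{(s-2q)^2+(w-2q)^2}{10}\ \ge 0 .
\]

\begin{lemma}\label{lem:upper}
We have $10\,\PP(G)+\sum_{e\in E}\Delta(e)\le 50q^4$. In particular,
$\PP(G)\le 5q^4=n^4/125$.
\end{lemma}

\begin{proof}
We need two estimates on degrees and one estimate for a single edge.

\begin{claim}\label{cl:deg}
$\displaystyle\sum_{e\in E}\frac1w\le\frac n2$ \ and \
$\displaystyle\sum_{e\in E}(n+s-w)^2\le n^2|E|$.
\end{claim}

\begin{proof}
For $e=uv$ we have $4/w\le 1/d^+(u)+1/d^-(v)$. Summed over all edges, each of the
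two terms on the right gives at most $n$. This proves the first inequality.

For the second, let $\delta(x)=d^+(x)-d^-(x)$. Since $s\le d^-(u)+d^+(v)$, we have
$0\le n+s-w\le n+\delta(v)-\delta(u)$. Moreover,
\begin{align*}
\sum_{uv\in E}\bigl(\delta(v)-\delta(u)\bigr)
 &=\sum_{x}\bigl(d^-(x)-d^+(x)\bigr)\delta(x)=-\sum_x\delta(x)^2,\\
\sum_{uv\in E}\bigl(\delta(v)-\delta(u)\bigr)^2
 &\le 2\sum_{uv\in E}\bigl(\delta(u)^2+\delta(v)^2\bigr)\le 2n\sum_x\delta(x)^2 .
\end{align*}
Expanding the square gives $\sum_{uv\in E}(n+\delta(v)-\delta(u))^2\le n^2|E|$.
\end{proof}

Let $p_1$, $p_2$, and $p_3$ count the induced copies of $\PP$ in which $e$ is the
first, the middle, and the last edge, respectively.

\begin{claim}\label{cl:edge}
Every edge $e$ satisfies
\[
3p_1+4p_2+3p_3+\Delta(e)\le\frac{20q^3}{w}+\frac{(n+s-w)^2-n^2}{10}.
\]
\end{claim}

\begin{proof}
By definition, $p_1$ counts the edges from $B_e$ to $Z_e$, $p_3$ counts the edges
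from $Z_e$ to $A_e$, and $p_2$ counts the nonadjacent pairs between $A_e$ and
$B_e$. So $p_1+p_2+p_3=sz+ab-\beta(e)$ and $p_2\le ab$, which gives
$3p_1+4p_2+3p_3\le 3sz+4ab-3\beta(e)$. Put $\sigma=s-2q$ and $\omega=w-2q$.
Substituting $z=n-s-w-t$ and $4ab=s^2-(a-b)^2$, we get
\begin{equation}\label{eq:local}
3p_1+4p_2+3p_3+\Delta(e)\le s(3n-2s-3w)+\frac{\sigma^2+\omega^2}{10}.
\end{equation}
Since $n=5q$, we have the identities
\begin{align*}
\frac{20q^3}{w}&=10q^2-5q\omega+\frac nw\,\omega^2,\\
\frac{(n+s-w)^2-n^2}{10}&=q\sigma-q\omega+\frac{(\sigma-\omega)^2}{10},\\
s(3n-2s-3w)&=10q^2+q\sigma-6q\omega-2\sigma^2-3\sigma\omega .
\end{align*}
As $n/w\ge1$, the right side of the claim exceeds the right side
of~\eqref{eq:local} by at least
\[
\omega^2+\frac{(\sigma-\omega)^2}{10}+2\sigma^2+3\sigma\omega
-\frac{\sigma^2+\omega^2}{10}
=\frac{(4\sigma+3\omega)^2+(2\sigma+\omega)^2}{10}\ge0. \qedhere
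\]
\end{proof}

Now sum Claim~\ref{cl:edge} over all edges. Each of $p_1,p_2,p_3$ sums to
$\PP(G)$, and by Claim~\ref{cl:deg} the right side sums to at most
$10q^3n=50q^4$.
\end{proof}

\section{Stability}\label{sec:stab}

Given a partition $X_1,\dots,X_5$ of $V(G)$, call a pair of vertices \emph{wrong}
if $G$ and the blow-up of $\CC$ with these parts disagree on the presence or the
direction of an edge between them. The goal of this section is the following
lemma.

\begin{lemma}\label{lem:stab}
\mbox{}
\begin{enumerate}
\item[(a)] If $\PP(G)=5q^4$, then $G$ is a balanced blow-up of $\CC$.
\item[(b)] Fix $K>0$. If $n$ is sufficiently large and $\PP(G)\ge 5q^4-Kn^2$, then
$V(G)$ has a partition into five independent sets of size $q+O(n^{1/4})$ with at
most $2\sqrt n$ wrong pairs.
\end{enumerate}
\end{lemma}

A \emph{pentagon} is an induced copy of $\CC$. An edge $e$ and a triple from
$B_e\times Z_e\times A_e$ form a pentagon unless the triple contains a defect of
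$e$. Therefore
\begin{equation}\label{eq:pent}
\text{$e$ lies in at least $abz-n\beta(e)$ pentagons.}
\end{equation}
Call a pentagon $C$ \emph{clean} if, for every edge $e$ of $C$, the set $T_e$ is
empty and no defect of $e$ contains a vertex of $C$.

\begin{lemma}\label{lem:clean}
Let $v_1\dots v_5$ be a clean pentagon with edges $e_i=v_iv_{i+1}$. Then the sets
$X_i=A_{e_{i+1}}$ are independent and partition $V(G)$, and every wrong pair is a
defect of some $e_i$.
\end{lemma}

\begin{proof}
As $T_{e_i}$ is empty, $A_{e_i}=N^-(v_i)$ and $B_{e_i}=N^+(v_{i+1})$. The vertex
$v_{i+3}$ belongs to $Z_{e_i}$ and lies in no defect of $e_i$, so
\[
N^+(v_{i+1})\subseteq N^-(v_{i+3})\qquad\text{and}\qquad
N^-(v_i)\subseteq N^+(v_{i+3}).
\]
These inclusions hold for all $i$, so $X_i=N^-(v_{i+1})=N^+(v_{i-1})$. This set is
independent because $G$ is $\TT$-free. We also see that
\[
(A_{e_i},U_{e_i},V_{e_i},B_{e_i})=(X_{i-1},X_i,X_{i+1},X_{i+2})
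\quad\text{for all }i.
\]
Hence $X_1,\dots,X_5$ are pairwise disjoint and $X_{i+3}\subseteq Z_{e_i}$.
Conversely, $v_{i+2}\in B_{e_i}$ lies in no defect of $e_i$, so
$Z_{e_i}\subseteq N^+(v_{i+2})=X_{i+3}$. Thus $Z_{e_i}=X_{i+3}$, and the five sets
cover $V(G)$.

Finally, a wrong pair has one vertex in some $X_{i+2}=B_{e_i}$ and the other in
$X_{i+3}=Z_{e_i}$ or $X_{i+4}=A_{e_i}$. In both cases it is a defect of $e_i$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:stab}]
(a) By Lemma~\ref{lem:upper}, every edge has $\Delta(e)=0$. So every edge has
$a=b=z=q$, $t=0$, and no defects. By~\eqref{eq:pent} there is a pentagon, and it is
clean. Lemma~\ref{lem:clean} gives five parts of size $q$ with no wrong pairs.

(b) By Lemma~\ref{lem:upper}, $\sum_e\Delta(e)=O(n^2)$. Call an edge \emph{light}
if $\Delta(e)\le\sqrt n$, and \emph{heavy} otherwise. There are $O(n^{3/2})$ heavy
edges. Since $|E|\ge\PP(G)/n^2=\Omega(n^2)$, there are $\Omega(n^2)$ light edges.

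For a light edge, $s$ and $w$ are $2q+O(n^{1/4})$, and $a-b=O(n^{1/4})$. Then
$3st\le\sqrt n$ forces $t=0$, so $a$, $b$, and $z$ are all $q+O(n^{1/4})$. Also
$\beta(e)\le\sqrt n/3$. By~\eqref{eq:pent}, each light edge lies in $\Omega(n^3)$
pentagons, so $G$ has $\Omega(n^5)$ pentagons.

Only $O(n^{9/2})$ pentagons contain a heavy edge. A defect of $e$ is disjoint from
$e$, so at most $2n^2\sum_e\beta(e)=O(n^4)$ pentagons contain an edge $e$ together
with a vertex of a defect of $e$. Hence some pentagon is clean and has five light
edges. Lemma~\ref{lem:clean} gives independent parts of size $q+O(n^{1/4})$ with at
most $5\sqrt n/3$ wrong pairs.
\end{proof}

\section{Exact Result}\label{sec:exact}

It remains to compare an extremal graph with the blow-up on the same partition.
Each wrong pair destroys $\Omega(n^2)$ paths, whereas it takes two wrong pairs to
create one.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
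A blow-up $H$ of $\CC$ is $\TT$-free, and four of its vertices induce $\PP$ exactly
when they lie in different parts. If the parts have sizes $x_1,\dots,x_5$, then
\begin{equation}\label{eq:blow}
\PP(H)=\sum_{i=1}^5\prod_{j\ne i}x_j .
\end{equation}
In particular, all balanced blow-ups on $n$ vertices have the same number of paths.
For these, $x_i=q+\varepsilon_i$ with $|\varepsilon_i|<1$ and
$\sum_i\varepsilon_i=0$. The terms of~\eqref{eq:blow} that are linear in the
$\varepsilon_i$ cancel, so $\PP(H)=5q^4+O(n^2)$. With Lemma~\ref{lem:upper}, this
gives $I(\PP,\vec{\mathcal T})=24/125$. If $5$ divides $n$, then $\PP(H)=5q^4$, and
the theorem follows from Lemmas~\ref{lem:upper} and~\ref{lem:stab}(a).

Now let $n$ be large and let $G$ be extremal, so that $\PP(G)\ge5q^4-O(n^2)$. Take
the partition $X_1,\dots,X_5$ from Lemma~\ref{lem:stab}(b). Let $H$ be the blow-up
with these parts, and let $f\le2\sqrt n$ be the number of wrong pairs.

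\begin{claim}\label{cl:one}
No induced $\PP$ in $G$ contains exactly one wrong pair.
\end{claim}

\begin{proof}
Suppose that $y_1y_2y_3y_4$ does. If none of its edges were wrong, it would run
through four consecutive parts and contain no wrong pair. So the wrong pair is one
of its edges. By the symmetry that reverses all edges and the order of the parts, we
may assume that $y_1y_2$ is not wrong, say $y_1\in X_1$ and $y_2\in X_2$. The
nonadjacent pairs $\{y_1,y_4\}$ and $\{y_2,y_4\}$ are not wrong, so $y_4\in X_4$.
One of the edges $y_2y_3$ and $y_3y_4$ is not wrong, so $y_3\in X_3$. But then no
edge of the path is wrong, a contradiction.
\end{proof}

\begin{claim}\label{cl:none}
$G=H$.
\end{claim}

\begin{proof}
Copies of $\PP$ without a wrong pair are the same in $G$ and in $H$. Two wrong pairs
cover at least three vertices, so by Claim~\ref{cl:one}, $G$ has at most $f^2n$
other copies. Each wrong pair meets two different parts, so it lies in
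$(3+o(1))q^2$ copies of $\PP$ in $H$. A copy has six pairs, so at least $fq^2/3$
copies in $H$ contain a wrong pair. Therefore
\[
\PP(G)\le\PP(H)-f\left(\frac{q^2}{3}-fn\right).
\]
Since $fn\le 2n^{3/2}<q^2/3$ and $G$ is extremal, $f=0$.
\end{proof}

For $i\ne j$, the sum in~\eqref{eq:blow} has the form
$\lambda x_ix_j+\mu(x_i+x_j)$, where $\lambda,\mu>0$ depend only on the other three
sizes. If $x_i\ge x_j+2$, then moving a vertex from $X_i$ to $X_j$ increases it.
Hence $G$ is a balanced blow-up of $\CC$.
\end{proof}

\section{Conclusion}

The weights $3,4,3$ in Claim~\ref{cl:edge} come from the regular case. If $G$ has no
triangles and all in- and out-degrees equal $d$, then counting by middle edges gives
$\PP(G)\le nd^3$, and counting by first or last edges gives
$\PP(G)\le nd^2(n-4d)$. Combining these bounds in the ratio $4:6$ gives
$10\,\PP(G)\le nd^2(6n-20d)$, which is largest exactly at $d=n/5$.
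Claim~\ref{cl:deg} is what allows us to drop regularity.

It is conjectured in~\cite{CLP} that balanced blow-ups of $\vec C_{k+1}$ maximize the
number of induced copies of $\vec P_k$ in $\TT$-free graphs for all $n$. We have not
addressed longer paths, nor, for $k=4$, the finitely many values of $n$ left out by
Theorem~\ref{thm:main}.

\end{document}
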